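\documentclass{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{url}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\IP}[1]{(\mathcal I,\mathcal P_{#1})}
\newcommand{\IO}[1]{(\mathcal I,\mathcal O_{#1})}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\ind}{in}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{frontmatter}
\title{Vertex partitions of sparse planar graphs into an independent set and short paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $\IP{k}$-partition of a graph splits its vertices into an independent set and a set that induces disjoint paths of order at most $k$.
We prove that every graph with maximum average degree at most $\frac83$, and hence every planar graph with girth at least $8$, has an $\IP{4}$-partition.
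We prove that every planar graph with girth at least $8$ and no $9$-cycle has an $\IP{3}$-partition.
The bound $\frac83$, the girth $8$, and the order $3$ are best possible.
In contrast, $(C_3,C_4,C_6)$-free planar graphs cannot always be partitioned into an independent set and a graph with components of bounded order.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}
A \emph{$(0,d)$-coloring} of a graph is a partition of its vertices into an independent set $I$ and a set $O$ that induces a graph with maximum degree at most $d$.
A partition into an independent set $I$ and a set $O$ is an \emph{$\IO{k}$-partition} if every component of $G[O]$ has at most $k$ vertices.
It is an \emph{$\IP{k}$-partition} if these components are moreover paths.
The \emph{maximum average degree} $\mad(G)$ is the maximum of $2|E(H)|/|V(H)|$ over the non-empty subgraphs $H$ of $G$.
A planar graph with girth at least $g$ has $\mad(G)<\frac{2g}{g-2}$.

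Choi, Liu, and Oum~\cite{CLO} determined which sets of forbidden cycle lengths make planar graphs $(0,d)$-colorable for some $d$.
Unless all odd lengths are forbidden, one has to forbid $3$, $4$, and $6$, and Dross and Ochem~\cite{DO} showed that $d=6$ then suffices.
When more short cycles are forbidden, one expects $G[O]$ to be much simpler. The following is known.
\begin{itemize}
\item For $d\ge2$, Borodin and Kostochka~\cite{BK} proved that $\mad(G)\le\frac{3d+2}{d+1}$ implies $(0,d)$-colorability, and that this bound is sharp.
Improving on Dross, Montassier, and Pinlou~\cite{DMP}, Chen, Yu, and Wang~\cite{CYW} showed that $G[O]$ can be chosen to be a forest.
These results do not bound the order of the components.
\item Choi, Dross, and Ochem~\cite{CDO} asked for bounded components, and in particular for short paths. They obtained $\IP{3}$-partitions of planar graphs with girth at least $10$.
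\item Cranston and Yancey~\cite{CY} found the sharp bound on $\mad(G)$ under which $G[O]$ can be chosen to be a forest with components of order at most $k$.
For odd $k$ it is $3-\frac3{3k-2}$.
Thus planar graphs with girth at least $9$ have $\IP{3}$-partitions, and planar graphs with girth at least $8$ have $\IO{4}$-partitions, in which a component may be a claw.
\end{itemize}

So at girth $8$, one could have paths or small components, but not both.
We first show that, for even $d$, small components come for free at the threshold of Borodin and Kostochka.

\begin{theorem}\label{t:mad}
Let $d\ge2$ be even. Every graph $G$ with $\mad(G)\le\frac{3d+2}{d+1}$ can be partitioned into an independent set and a forest with maximum degree at most $d$ whose components have at most $d+2$ vertices.
In particular, every graph with $\mad(G)\le\frac83$ has an $\IP{4}$-partition.
\end{theorem}

The bound on $\mad(G)$ is sharp by~\cite{BK}, and $d+2$ cannot be replaced by $d+1$ by~\cite{CY}.
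Together with the values $\frac{12}5$ for $k=2$ and $\frac{18}7$ for $k=3$ (see~\cite{CY}), this gives the exact threshold for $\IP{k}$-partitions for every $k\ge2$.

Montassier and Ochem~\cite{MO} constructed a planar graph with girth $7$ that has no $(0,2)$-coloring.
By~\cite{CDO}, for all $k\ge2$ and $g\ge3$, either every planar graph with girth at least $g$ has an $\IP{k}$-partition, or recognizing those that have one is NP-complete.
Hence Theorem~\ref{t:mad} settles the planar problem for all $k\ge4$.

\begin{corollary}
Let $k\ge4$. If $g\ge8$, then every planar graph with girth at least $g$ has an $\IP{k}$-partition.
If $3\le g\le7$, then deciding whether such a graph has an $\IP{k}$-partition is NP-complete.
\end{corollary}

For $k=3$ the general threshold is $\frac{18}7<\frac83$.
The next theorem uses planarity to reach a class whose maximum average degree gets arbitrarily close to $\frac83$.

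\begin{theorem}\label{t:planar}
Every planar graph with girth at least $8$ and no cycle of length $9$ has an $\IP{3}$-partition.
\end{theorem}

Finally, we show that the order $3$ is optimal, and that the theorems of~\cite{CLO,DO} have no analogue with bounded components.

\begin{theorem}\label{t:neg}\leavevmode
\begin{enumerate}
\item Some planar graph with girth $8$ and no cycle of length $9$ has no $\IP{2}$-partition.
\item For every $k\ge2$, some $(C_3,C_4,C_6)$-free planar graph has no $\IO{k}$-partition.
\end{enumerate}
\end{theorem}

We expect that Theorem~\ref{t:planar} remains true when $9$-cycles are allowed, but we have not been able to prove it.
For that class, Theorem~\ref{t:mad} gives paths of order $4$ instead of $3$.

Our proofs use neither discharging nor the potential method.
We distribute tokens from the edges to the vertices as in Hakimi's theorem~\cite{Hak}, and take for $I$ essentially a kernel of the resulting orientation, in the spirit of Richardson's theorem~\cite{Ric}.
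Flows were used to find independent sets in sparse graphs by Nadara and Smulewicz~\cite{NS}, and our distributions on plane graphs are close to the fractional orientations of Bernardi and Fusy~\cite{BF}.
Odd directed cycles are the only obstacle.
In a plane graph we deal with them from the outside in, using a well-balanced orientation of the dual.

The three theorems are proved in the next three sections.
We regard $I$ and $O$ as colors.

\section{Proof of Theorem~\ref{t:mad}}\label{sec:mad}
Write $d=2h-2$, where $h\ge2$. Every edge of $G$ owns $2h-1$ \emph{tokens}.
A \emph{distribution} gives each token to an end of its edge, so that every vertex holds at most $3h-2$ tokens.
The hypothesis of Theorem~\ref{t:mad} says that $(2h-1)|E(G[S])|\le(3h-2)|S|$ for every set $S$ of vertices.
So a distribution exists by Hall's theorem.

Exactly one end of each edge holds at least $h$ of its tokens, and we orient the edge away from that end.
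A directed cycle is \emph{balanced} if the tail of each of its arcs holds exactly $h$ tokens of this arc.
The next three lemmas will also be used in Section~\ref{sec:planar}.

\begin{lemma}\label{l:bal}
Let $U\subseteq V(G)$. We can move tokens of edges of $G[U]$, without changing the number of tokens held by any vertex, so that every directed cycle of $G[U]$ is balanced.
\end{lemma}

\begin{proof}
Consider the sum, over all edges $e$ and both ends $v$ of $e$, of the square of the number of tokens of $e$ held by $v$.
If a directed cycle of $G[U]$ is not balanced, then move one token from the tail to the head on each of its arcs.
Every vertex of the cycle loses one token and gains one.
An arc whose tail held $s\ge h$ tokens changes the sum by $4(h-s)$, so the sum decreases.
Hence this can be repeated only finitely many times.
\end{proof}

A vertex of a balanced cycle holds $2h-1$ tokens of the edges of this cycle, and thus at most $h-1$ other tokens.
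So its only out-neighbor in $G$ is its successor on the cycle.
It follows that balanced cycles are induced and pairwise disjoint, and that no edge joins two of them.

We color the vertices gradually. Consider the following two conditions on a partial coloring.
\begin{itemize}
\item[(S1)] No two vertices colored $I$ are adjacent, and a vertex colored $I$ holds at most $h-1$ tokens of each edge that joins it to an uncolored vertex.
\item[(S2)] A vertex colored $O$ holds, in total, at most $2h-2$ tokens of the edges that join it to vertices not colored $I$.
\end{itemize}
If (S2) holds at a vertex, then it still holds there after more vertices are colored.

\begin{lemma}\label{l:greedy}
Suppose that (S1) holds, and let $v$ be an uncolored vertex all of whose out-neighbors are colored.
Then we can color $v$ so that (S1) still holds, and (S2) holds at $v$ if $v$ is colored $O$.
\end{lemma}

\begin{proof}
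If $v$ has a neighbor $u$ colored $I$, then $v$ holds at least $h$ tokens of $uv$ by (S1).
So $v$ holds at most $2h-2$ other tokens, and we color it $O$.
Otherwise we color $v$ with $I$. Its uncolored neighbors are in-neighbors, so (S1) is preserved.
\end{proof}

\begin{lemma}\label{l:cyc}
Suppose that (S1) holds, and let $C$ be an uncolored balanced cycle.
Then no vertex of $C$ has a neighbor colored $I$, and every coloring of $C$ without two consecutive vertices colored $I$ preserves (S1).
Moreover, (S2) holds at every vertex of $C$ colored $O$ whose successor is colored $I$.
\end{lemma}

\begin{proof}
A vertex of $C$ holds at most $h-1$ tokens of the edges outside $E(C)$.
By (S1), a neighbor colored $I$ would force it to hold $h$ tokens of such an edge.
This gives the first two statements.
The last one holds since every vertex of $C$ holds $h$ tokens of the arc to its successor.
\end{proof}

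We now prove Theorem~\ref{t:mad}. By Lemma~\ref{l:bal}, we may assume that every directed cycle of $G$ is balanced.
Color every even directed cycle alternately.
Color every odd directed cycle alternately, except for one arc with both ends colored $O$, which we call \emph{special}.
The uncolored vertices induce an acyclic digraph, so we can color them one at a time by Lemma~\ref{l:greedy}.
In the end $I$ is independent, and (S2) holds at every vertex colored $O$ except possibly at the tails of the special arcs.
Such a tail holds at most $h+(h-1)=2h-1$ tokens of edges of $G[O]$.

Let $K$ be a component of $G[O]$, with $n$ vertices.
Every vertex of $K$ holds fewer than $2h$ tokens of edges of $K$, so it has at most one out-neighbor in $K$.
Every directed cycle of $G$ meets $I$, so $K$ has no directed cycle.
Therefore $K$ is a tree with a unique sink.
The head of a special arc is a sink of its component, and special arcs are disjoint.
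So $K$ contains at most one special arc.
Counting the tokens of the edges of $K$ gives
\[(2h-1)(n-1)\le(2h-2)n+1,\]
that is, $n\le2h=d+2$.

If $n\le d+1$, then $K$ has maximum degree at most $d$.
If $n=d+2$, then the count is tight.
So $K$ contains a special arc $ab$, and $a$ and $b$ hold respectively $2h-1$ and $2h-2$ tokens of edges of $K$.
They hold only $h$ and $h-1$ tokens of $ab$, so both have another neighbor in $K$.
Thus $K$ is not a star, and its maximum degree is at most $n-2=d$.
This proves Theorem~\ref{t:mad}.

\section{Proof of Theorem~\ref{t:planar}}\label{sec:planar}
Let $G$ be a plane graph with girth at least $8$ and no $9$-cycle.
Adding a path of length $10$ inside a face creates no cycle of length at most $9$, so we may assume that $G$ is $2$-connected.
Thus every face is bounded by a cycle.

We use the notions of Section~\ref{sec:mad} with $h=2$: every edge owns $3$ tokens and every vertex holds at most $4$.
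Our goal is to color $G$ so that (S1) and (S2) hold everywhere.
Then $I$ is independent, and a component of $G[O]$ with $n$ vertices satisfies $3(n-1)\le2n$.
So $n\le3$, and the component is a path since $G$ has no triangle.

\subsection*{Tokens of the faces}
Let $G^*$ be the dual of $G$, and let $\lambda(f,g)$ be the minimum size of an edge cut of $G^*$ that separates $f$ from $g$.
The orientation theorem of Nash-Williams~\cite{NW} states that every multigraph has an orientation with at least $\lfloor\lambda(f,g)/2\rfloor$ arc-disjoint directed paths from $f$ to $g$, for all distinct vertices $f$ and $g$.
We fix such an orientation of $G^*$. It is unrelated to the orientation of $G$ defined by the tokens.
For a set $F$ of faces, let $\ind(F)$ be the number of arcs of $G^*$ that enter $F$. We write $\ind(f)$ for $\ind(\{f\})$.

\begin{lemma}\label{l:dual}
Every non-empty proper set $F$ of faces satisfies $\ind(F)\ge4$.
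If $F$ is the set of faces inside an odd cycle of $G$, then $\ind(F)\ge5$.
\end{lemma}

\begin{proof}
An edge cut of $G^*$ corresponds to an edge-disjoint union of cycles of $G$.
So every cut has at least $8$ edges, which gives the first statement, and every cut of odd size has at least $11$ edges.

Consider a Gomory--Hu tree $T$ of $G^*$~\cite{GH}.
This is a tree on the vertices of $G^*$ such that, for every edge $fg$ of $T$, the two components of $T-fg$ define a cut of $G^*$ of size $\lambda(f,g)$.
The cut defined by $F$ is the symmetric difference of the cuts associated with the edges of $T$ that have exactly one end in $F$.
If the cut defined by $F$ is odd, then so is one of these cuts.
Hence there exist $f\notin F$ and $g\in F$ with $\lambda(f,g)\ge11$, and $\ind(F)\ge5$.
\end{proof}

We let every face $f$ own $\ind(f)-4$ tokens. The outer face owns $8$ further \emph{extra} tokens.
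A token of a face may be held by any vertex on its boundary.
An \emph{item} is an edge or a face.
For a set $S$ of vertices, let $t(S)$ be the number of tokens, other than the extra ones, owned by the items that have all their vertices in $S$.

\begin{lemma}\label{l:count}
Suppose that $G[S]$ is connected. If $G[S]$ is a tree, then $t(S)=3|S|-3$. Otherwise $t(S)\le4|S|-8$, with equality if $S=V(G)$.
\end{lemma}

\begin{proof}
The first statement is clear.
Suppose that $H=G[S]$ contains a cycle, and that it has $m$ edges and $r$ faces.
The faces of $H$ partition the faces of $G$ into proper subsets $F_1,\dots,F_r$.
A face of $G$ with all its vertices in $S$ forms one of these sets by itself.
An arc of $G^*$ that enters some $F_i$ is dual to an edge of $H$.
By Lemma~\ref{l:dual} and Euler's formula,
\[t(S)\le3m+\sum_{i=1}^r\bigl(\ind(F_i)-4\bigr)\le4m-4r=4|S|-8.\]
Both inequalities are equalities when $H=G$.
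\end{proof}

Apply Lemma~\ref{l:count} to each component of $G[S]$.
It shows that, for every set $S$, the items with all their vertices in $S$ own at most $4|S|$ tokens, even if we count the extra ones.
Also, there are exactly $4|V(G)|$ tokens.
By Hall's theorem, we can distribute all the tokens so that every vertex holds exactly $4$.
The tokens of the faces play no role in the orientation of $G$, nor in (S1) and (S2).

\subsection*{Coloring an odd balanced cycle}
Given a cycle $C$, an \emph{inner vertex} is a vertex strictly inside $C$.
An \emph{inner item} is a face inside $C$, or an edge inside $C$ that is not in $E(C)$.
An inner vertex is incident only with inner items.

\begin{lemma}\label{l:flux}
Let $C$ be an odd cycle all of whose inner vertices hold exactly $4$ tokens.
Then some vertex of $C$ holds a token of an inner item.
\end{lemma}

\begin{proof}
Let $F$ be the set of faces inside $C$, and let $n$ and $m$ be the numbers of inner vertices and inner edges.
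We have $\sum_{f\in F}\ind(f)=m+\ind(F)$, and Euler's formula gives $|F|=m-n+1$.
So the number of tokens owned by inner items is
\[3m+m+\ind(F)-4|F|=4n+\ind(F)-4.\]
By Lemma~\ref{l:dual} this is more than $4n$, and the inner vertices hold only $4n$ tokens.
\end{proof}

The next lemma is the key step. It frees one vertex of an odd cycle without changing anything outside this cycle.

\begin{lemma}\label{l:push}
Let $C$ be an odd balanced cycle such that its vertices and its inner vertices all hold exactly $4$ tokens.
We can move tokens of inner items so that every inner vertex still holds $4$ tokens, and the following holds for some distinct vertices $a$ and $b$ of $C$ that are not consecutive on $C$.
Among the tokens of the edges outside $E(C)$, the vertex $a$ holds none, $b$ holds at most two, and every other vertex of $C$ holds at most one.
\end{lemma}

\begin{proof}
Every vertex of $C$ holds exactly one token that is not owned by an edge of $C$.
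By Lemma~\ref{l:flux}, there is a vertex $a$ for which this token is owned by an inner item.
Let $a^-$ and $a^+$ be the neighbors of $a$ on $C$.
If the item is a face, then we move nothing and let $b$ be any vertex of $C$ outside $\{a^-,a,a^+\}$.
So assume that the item is an edge $av_1$. Since $C$ is induced, $v_1$ is an inner vertex.

A \emph{chain} is a sequence $a=v_0,v_1,\dots,v_r$ of distinct vertices, with $r\ge1$, such that for every $1\le i<r$, the vertex $v_i$ is inner and holds a token of an item incident with $v_{i+1}$.
Suppose that some chain ends at a vertex $b$ of $C$ outside $\{a^-,a,a^+\}$.
Then $a$ passes its token of $av_1$ to $v_1$, and each $v_i$ with $1\le i<r$ passes to $v_{i+1}$ the token given by the definition of a chain.
Now $a$ has lost a token, $b$ has gained one, and every other vertex holds as many tokens as before, as required.

Suppose for contradiction that there is no such chain.
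Let $R$ be the set of inner vertices at which a chain ends, and let $S=R\cup\{a^-,a,a^+\}$.
If a vertex of $R$ holds a token of an item, then all the vertices of this item are in $S$.
In particular, $G[S]$ is connected.
Moreover, $t(S)$ counts the $4|R|$ tokens held by $R$, the $6$ tokens of $a^-a$ and $aa^+$, and the token of $av_1$ held by $a$. So
\[t(S)\ge4(|S|-3)+7=4|S|-5.\]
Since $|S|\ge4$, this contradicts Lemma~\ref{l:count}.
\end{proof}

\begin{lemma}\label{l:odd}
Let $C$ be as in Lemma~\ref{l:push}, and consider a partial coloring satisfying (S1) and (S2) in which the vertices of $C$ and its inner vertices are uncolored.
After moving tokens of inner items and of edges of $C$, we can color $C$ so that (S1) and (S2) still hold, and every inner vertex still holds $4$ tokens.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:cyc}, no vertex of $C$ has a neighbor colored $I$.
Apply Lemma~\ref{l:push}. This does not affect any edge incident with a colored vertex.
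Color the path $C-a$ alternately, so that $b$ is colored $O$.
Since $b$ is not an end of this path, both neighbors of $b$ on $C$ are colored $I$.
The path has an even number of vertices, so exactly one of its ends, say $a'$, is colored $O$.
Color $a$ with $O$, and redistribute the tokens of $aa'$ so that $a$ holds two of them and $a'$ holds one.

A vertex of $C$ colored $I$ is distinct from $b$, so it holds at most one token of the edges outside $E(C)$. Thus (S1) holds.
The only edge of $C$ with both ends colored $O$ is $aa'$.
So the number of tokens counted in (S2) is $2$ at $a$, at most $1+1$ at $a'$, at most $2$ at $b$, and at most $1$ at the other vertices of $C$ colored $O$.
\end{proof}

\subsection*{Coloring $G$}
A set $U$ of vertices is \emph{solid} if it contains the inner vertices of every cycle of $G[U]$.
We maintain the following invariant:
\begin{quote}
(S1) and (S2) hold, the set $U$ of uncolored vertices is solid, and every vertex of $U$ holds exactly $4$ tokens.
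\end{quote}
It holds initially, with $U=V(G)$. Suppose that it holds and that $U\neq\emptyset$. We show how to make $U$ smaller.

By Lemma~\ref{l:bal}, we may assume that every directed cycle of $G[U]$ is balanced.
This step does not affect any edge incident with a colored vertex.
The directed cycles of $G[U]$ are now pairwise disjoint.
Let $C_1,\dots,C_p$ (possibly $p=0$) be the odd ones that do not lie inside another odd one, and let $W$ be the set of all their inner vertices.
The closed disks bounded by $C_1,\dots,C_p$ are pairwise disjoint, so $W$ is solid.
Also, $W\subseteq U$ since $U$ is solid, and $W\ne U$.

We color $U\setminus W$ in three steps.
\begin{enumerate}
\item We color $C_1,\dots,C_p$ one after the other by Lemma~\ref{l:odd}. Each application moves tokens only within the corresponding closed disk.
\item Every other directed cycle of $G[U]$ that meets $U\setminus W$ is even and lies outside these disks. We color it alternately. By Lemma~\ref{l:cyc}, this preserves (S1) and (S2).
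\item The remaining vertices of $U\setminus W$ lie outside the disks. So they have no neighbor in $W$, and they induce an acyclic digraph. We color them one at a time by Lemma~\ref{l:greedy}.
\end{enumerate}
The set of uncolored vertices is now $W$, and the invariant holds again.
After finitely many rounds, all of $G$ is colored and (S1) and (S2) hold.
This proves Theorem~\ref{t:planar}.

\section{Proof of Theorem~\ref{t:neg}}\label{sec:neg}
We use the replication argument of~\cite{MO,DO}.
Let $H$ be a plane graph with two vertices $x$ and $y$ on its outer face, at distance $5$ from each other.
Take two disjoint edges $u_1u_2$ and $v_1v_2$.
For all $i,j\in\{1,2\}$, add $2k-1$ copies of $H$, identifying $x$ with $u_i$ and $y$ with $v_j$.
The resulting graph $G_k(H)$ is planar, since $K_4$ is.
A cycle of $G_k(H)$ that is not contained in a copy of $H$ crosses at least two copies between $x$ and $y$, so it has length at least $10$.

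Suppose that $G_k(H)$ has an $\IO{k}$-partition. Then some $u_i$ and some $v_j$ are colored $O$, and each of them has at most $k-1$ neighbors colored $O$.
So in one of the $2k-1$ copies of $H$ between them, all the neighbors of $x$ and $y$ are colored $I$.
It remains to choose $H$ so that this is impossible.

For the first statement, let $k=2$. Let $H$ consist of two paths $xa_1a_2a_3a_4y$ and $xb_1b_2b_3b_4y$, together with a path $a_2pqb_3$.
The cycles of $H$ have lengths $8$, $8$, and $10$.
If $a_1$, $a_4$, $b_1$, and $b_4$ are colored $I$, then $a_2a_3$ and $b_2b_3$ are edges of $G[O]$.
Since components have order at most $2$, the adjacent vertices $p$ and $q$ are both colored $I$, a contradiction.

For the second statement, start with a path $t_1\dots t_{k+1}$.
Join $t_i$ by a new path of length $2$ to $x$ if $i\equiv0,1\pmod4$, and to $y$ otherwise.
The resulting graph $H$ is plane, with $x$ and $y$ on opposite sides of the path and at distance $5$.
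A cycle through both $x$ and $y$ has length at least $10$.
A cycle through exactly one of them has length $4+|i-j|$, where $i\ne j$ and $|i-j|\not\equiv2\pmod4$.
So $G_k(H)$ is $(C_3,C_4,C_6)$-free.
If all the neighbors of $x$ and $y$ in $H$ are colored $I$, then every $t_i$ is colored $O$.
This gives a component with more than $k$ vertices, a contradiction.

\end{document}
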